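\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\newtheorem{definition}{Definition}
\newcommand{\MMS}{\mathrm{MMS}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\V}{\mathcal{V}}

\title{A Short Proof Past the $3/4$ Barrier for Approximate Maximin Share}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the division of indivisible goods among agents with additive valuations, with the maximin share (MMS) as the fairness benchmark. Akrami and Garg proved that $(\frac34+\frac{3}{3836})$-MMS allocations always exist, and later work raised the factor to $\frac{10}{13}$ and $\frac79$. All three results have long proofs. We give a short, self-contained proof of the Akrami--Garg guarantee, with the larger factor $\frac{16}{21}=\frac34+\frac1{84}$. The algorithm applies reduction rules and then fills bags once, treating all agents alike. The analysis consists of one invariant and two weight counts.
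\end{abstract}

\section{Introduction}
How to divide indivisible goods fairly is a basic question in economics and computer science. An instance has a set $N$ of $n$ agents, a set $M$ of $m$ goods, and a nonnegative additive valuation $v_i$ for each agent $i$. A single good cannot be shared, so one cannot promise each agent a $1/n$ fraction of her total value. Budish~\cite{Bud11} proposed the \emph{maximin share} as a substitute. Writing $\Pi_n(M)$ for the set of partitions of $M$ into $n$ bundles, it is
\[
\MMS_i:=\max_{P\in\Pi_n(M)}\ \min_{1\le j\le n}v_i(P_j).
\]
An allocation $A$ is \emph{$\alpha$-MMS} if $v_i(A_i)\ge\alpha\cdot\MMS_i$ for every agent $i$.

Kurokawa, Procaccia and Wang~\cite{KPW18} showed that $\alpha=1$ can be impossible and that $\alpha=2/3$ is always possible. Ghodsi et al.~\cite{GHSSY18} reached $3/4$, and the next improvements~\cite{GT21,AGST23} vanish as $n$ grows. Akrami and Garg~\cite{AG24} were the first to exceed $3/4$ by a constant. Their proof uses two allocation algorithms, three classes of agents, and priorities between the classes. The $10/13$ bound of Heidari et al.~\cite{HKSS26} also uses classes and priorities, together with a deferred matching and several calibration functions. Huang and Zhou~\cite{HZ26} obtain $7/9$ without priorities. Their proof maintains a witness allocation through three stages of the algorithm, with three types of items and exchanges between bundles.

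In this paper we prove that $16/21$-MMS allocations exist (Theorem~\ref{thm:main}), which implies the guarantee of~\cite{AG24}. The factor is smaller than those of~\cite{HKSS26,HZ26}; see Table~\ref{tab:results}. The contribution is the proof, whose core is five short lemmas and which relies on no outside result. Its algorithm is assembled from known parts, which we credit in Sections~\ref{sec:rules} and~\ref{sec:overview}.

\begin{table}[ht]
\centering
\begin{tabular}{|l|l|}
\hline
\textbf{Reference} & \textbf{Factor valid for every $n$}\\
\hline\hline
\cite{KPW18} & $2/3$\\
\cite{GHSSY18} & $3/4$\\
\cite{GT21,AGST23} & $3/4+\Theta(1/n)$\\
\cite{AG24} & $3/4+3/3836\approx0.7508$\\
\cite{HKSS26} & $10/13\approx0.7692$\\
\cite{HZ26} & $7/9\approx0.7778$\\
\hline
Theorem~\ref{thm:main} & $16/21\approx0.7619$\\
\hline
\end{tabular}
\caption{Existence of approximate MMS allocations for additive valuations.}
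\label{tab:results}
\end{table}

\subsection{Further related work}
\noindent{\bf Few agents.} The factor $11/12$ is achievable for three agents~\cite{FN22}, and $4/5$ for four~\cite{GHSSY18}. Ezra and Garbuz~\cite{EG26} give a four-agent instance in which no factor above $20/21$ is possible.
\medskip

\noindent{\bf Many agents.} Feige and Grinberg~\cite{FG26} and Lin et al.~\cite{LLTWZ26} independently proved that the best factor tends to $1$ as $n$ grows. These results apply to sufficiently large $n$, whereas we need a bound for every $n$.

\section{Preliminaries}
We write $[k]=\{1,\dots,k\}$, $v_i(g)=v_i(\{g\})$, and $\I=([n],[m],\V)$ for an instance with valuations $\V=(v_1,\dots,v_n)$. Every function on goods is extended to bundles by summation. Allocations may be partial, since leftover goods can be given to anyone.

An instance is \emph{ordered} if $v_i(1)\ge\dots\ge v_i(m)$ for all $i$. The instance $\mathtt{order}(\I)$ is obtained by letting each agent value good $j$ at the $j$-th largest of her values in $\I$. This changes no maximin share. The following lemma is standard.

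\begin{lemma}[\cite{BL16,BK20}]\label{lem:order}
Any allocation of $\mathtt{order}(\I)$ can be turned into an allocation of $\I$ in which no agent has lower value.
\end{lemma}
\begin{proof}
For $j=1,\dots,m$, let the owner of good $j$, if there is one, take her favorite good of $\I$ among those still available. At most $j-1$ goods are gone, so she gets at least her $j$-th largest value.
\end{proof}

To avoid fractions, we will scale valuations so that $\MMS_i\ge21$. We say that agent $i$ \emph{accepts} a bundle $S$ if $v_i(S)\ge16$.

\subsection{Reduction rules}\label{sec:rules}
A reduction gives a bundle to an agent who accepts it, deletes both, and renumbers the remaining agents and goods in order. In the rules below, $n$ is the current number of agents.

\begin{definition}
For an ordered instance with $m\ge4n$, the rules $R_0,\dots,R_4$ are as follows.
\begin{itemize}
\item $R_r$, for $r\in\{0,1,2,3\}$: if some agent accepts $S_r:=\{rn-r+1,\dots,rn+1\}$, give it to her.
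\item $R_4$: if some agent accepts $\{1,n+1\}$, let $\ell\ge n+1$ be the largest index such that some agent accepts $\{1,\ell\}$, and give $\{1,\ell\}$ to such an agent.
\end{itemize}
An instance is \emph{irreducible} if no rule applies.
\end{definition}

A rule removes at most four goods, so $m\ge4n$ is preserved. The rules $R_0,R_1,R_2$ are classical (see~\cite{GT21}), and $R_3$ comes from~\cite{AG24}. The rule $R_4$ is the pair step of~\cite{HZ26}; rules that choose the last acceptable partner also appear in~\cite{HKSS26}.

In an irreducible instance, nobody accepts $\{1,n+1\}$, $S_2$ or $S_3$. Hence every agent $i$ satisfies
\begin{equation}\label{eq:irr}
v_i(1)+v_i(n+1)<16,\qquad v_i(2n+1)<\tfrac{16}{3},\qquad v_i(3n+1)<4.
\end{equation}

\section{Technical overview}\label{sec:overview}
The algorithm applies reductions until none is left. It then fills the bags $\{k,n+k,3n+1-k\}$, an initialization used in one case of~\cite{HKSS26}. We follow a single agent, and show that she is served whichever bundles the others accept. There are two obstacles.

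\paragraph{The rule $R_4$ can lower maximin shares.} It may remove two goods worth almost $16+8>21$ to our agent. However, the choice of $\ell$ means that a loss occurs only if her bundle containing good $1$ otherwise consists of very small goods. Such goods are useful in bag filling, because they overshoot the target by little. We therefore count a small good of value $z$ as $\lambda z/(5+z)$, for a suitable $\lambda\le8$. In Section~\ref{sec:reduce} we show that this bonus makes up for every loss. In Section~\ref{sec:case1} we show that it never pushes a bag above $21$.

\paragraph{An initial bag can be worth more than $21$.} Since $16+16/3>21$, a third good can overshoot. If this happens to one bag, then every bag is close to acceptable. We can then essentially count goods instead of adding values, which we do in Section~\ref{sec:case2}.

\medskip
Repairing a private partition after each reduction follows the witness method of~\cite{HZ26}, which builds on~\cite{HL21}. Here a single repair suffices, and none is needed during bag filling. Analyzing an agent through a modified valuation is the calibration idea of~\cite{HKSS26}, and weight functions are a classical tool in bin packing~\cite{JDUGG74}. The count in Section~\ref{sec:case2} is related to the count of bundles with at most two large goods in~\cite[Section~5.2]{AG24}. What we add is the bonus function, the invariant of Section~\ref{sec:reduce}, and the weights that complete the argument.

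\section{Reduction to irreducible instances}\label{sec:reduce}
Let $\mathtt{reduce}(\I)$ be the result of repeatedly applying the applicable rule $R_r$ with the smallest $r$, until the instance is irreducible or no agent is left.

Fix an agent $i$ who remains in $\I'=\mathtt{reduce}(\I)$, and write $v=v_i$. Let $n'$ be the number of agents in $\I'$. With the goods numbered as in $\I'$, put $\lambda:=\min\{8,v(n')\}$. For every good $g$, define
\begin{equation}\label{eq:u}
u(g):=v(g)\cdot\max\Bigl\{1,\ \frac{\lambda}{5+v(g)}\Bigr\}.
\end{equation}
Thus $u(g)$ is a nondecreasing function of $v(g)$, and $u(g)\ge v(g)$, with equality when $5+v(g)\ge\lambda$. Also, $u(g)\le\lambda$ whenever $v(g)\le\lambda$.

\begin{theorem}\label{thm:reduce}
Let $\I$ be ordered, with $m\ge4n$ and $\MMS_i\ge21$. Then the goods of $\I'$ can be partitioned into $n'$ bundles $P$, each with $u(P)\ge21$.
\end{theorem}

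Put $f(g):=\min\{u(g),21-\lambda\}$, and call a bundle $P$ \emph{rich} if $v(P)\ge21$ or $f(P)\ge21$. A rich bundle stays rich if we add goods to it, or replace one of its goods by a good of smaller index. We maintain the following invariant.
\begin{quote}
$(\ast)$\quad The current goods can be partitioned into as many rich bundles as there are current agents.
\end{quote}
In the next two lemmas, $n$ and the numbering of goods refer to the moment just before a reduction. We have $n\ge2$, since agent $i$ is not the one removed.

\begin{lemma}\label{lem:standard}
The rules $R_0,R_1,R_2,R_3$ preserve $(\ast)$.
\end{lemma}
\begin{proof}
Consider $R_r$. Some bundle $P$ of the partition contains at least $r+1$ goods of $[rn+1]$, and $S_r$ consists of the last $r+1$ goods of $[rn+1]$. So we can swap the goods of $S_r\setminus P$ with distinct goods of $P\setminus S_r$ that have smaller indices. The other bundles stay rich, and now $S_r\subseteq P$. Remove $S_r$ and merge the rest of $P$ into another bundle.
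\end{proof}

\begin{lemma}\label{lem:pair}
Every application of $R_4$ by $\mathtt{reduce}$ preserves $(\ast)$.
\end{lemma}
\begin{proof}
Let $\{1,\ell\}$ be the allocated pair. We first check that $v(\ell)\le\lambda$. As $R_1$ does not apply, $v(\ell)\le v(n+1)<8$. Every rule removes one agent and at most one of the goods $1,\dots,n$, so the quantity $v(n)$ never decreases during $\mathtt{reduce}$. Hence $v(\ell)\le v(n)$ is at most the final value of this quantity, and $v(\ell)\le\lambda$ follows.

Let $P$ be the bundle containing good $1$. Suppose that $P$ contains a good $g$ with $1<g\le\ell$. Swap $g$ with $\ell$ if $\ell\notin P$. Then remove $\{1,\ell\}$ and merge the rest of $P$ into another bundle.

Otherwise, all goods of $T:=P\setminus\{1\}$ come after $\ell$, and $\ell$ lies in a bundle $Q\neq P$. We replace $P$ and $Q$ by $T\cup(Q\setminus\{\ell\})$. This bundle is rich once we show that
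\[
f(T)\ge\lambda\qquad\text{and}\qquad f(Q\setminus\{\ell\})\ge21-\lambda .
\]

If $f(P)\ge21$, the first inequality follows from $f(1)\le21-\lambda$. So assume $v(P)\ge21$. We have $v(1)<16$, as $R_0$ does not apply. By the choice of $\ell$, agent $i$ does not accept $\{1,g\}$ for any $g\in T$, that is, $5+v(g)<21-v(1)$. Therefore
\[
f(T)\ \ge\ \sum_{g\in T}\frac{\lambda\,v(g)}{5+v(g)}\ \ge\ \lambda\cdot\frac{v(T)}{21-v(1)}\ \ge\ \lambda .
\]

If $f(Q)\ge21$, the second inequality follows from $f(\ell)\le\lambda$. If $v(Q)\ge21$, then $v(Q\setminus\{\ell\})\ge21-\lambda$, and the inequality follows because $f(g)\ge\min\{v(g),21-\lambda\}$ for every good $g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduce}]
The invariant holds at the start because $\MMS_i\ge21$. It holds at the end by Lemmas~\ref{lem:standard} and~\ref{lem:pair}. Since $u\ge v$ and $u\ge f$, every rich bundle $P$ has $u(P)\ge21$.
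\end{proof}

\section{Bag filling for irreducible instances}\label{sec:bags}
From now on, $n$, $m$ and the numbering of goods refer to the irreducible instance $\I'$. We start from the bags
\[
C_k:=\{k,\ n+k,\ 3n+1-k\}\qquad(k\in[n])
\]
and run Algorithm~\ref{alg:fill}.

\begin{algorithm}[ht]
\caption{$\mathtt{bagFill}(\I')$}
\label{alg:fill}
\begin{algorithmic}[1]
\State $\hat C_k\gets C_k$ for all $k\in[n]$; \quad $g\gets3n+1$
\For{$k=1,\dots,n$}
  \While{no remaining agent accepts $\hat C_k$}
    \State \textbf{if} $g>m$ \textbf{then} stop and report failure
    \State $\hat C_k\gets\hat C_k\cup\{g\}$; \quad $g\gets g+1$
  \EndWhile
  \State give $\hat C_k$ to a remaining agent who accepts it, and remove her
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:fill}
Let $\I$ be ordered, with $m\ge4n$ and all maximin shares at least $21$, and let $\I'=\mathtt{reduce}(\I)$. Then $\mathtt{bagFill}(\I')$ gives every agent of $\I'$ a bundle that she accepts.
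\end{theorem}

Suppose, for a contradiction, that the algorithm fails while filling bag $s$. Fix an agent $i$ who is left unserved, and take $v$, $\lambda$ and $u$ as in Section~\ref{sec:reduce}. Thus $\lambda=\min\{8,v(n)\}$. Let $\hat C_1,\dots,\hat C_n$ be the bags at the time of failure, allocated or not. The \emph{last} good of a bag is the one with the largest index; it has the least value in the bag.

\begin{observation}\label{obs:bags}
The bags $\hat C_1,\dots,\hat C_n$ partition $[m]$, and $v(\hat C_s)<16$. If the last good of $\hat C_k$ has value $z$, then $v(\hat C_k)<16+z$.
\end{observation}
\begin{proof}
The first sentence restates the failure. If goods were added to bag $k$, then agent $i$ did not accept it just before the last addition. Otherwise, the bag without its last good is $\{k,n+k\}$, which is worth less than $16$ by~\eqref{eq:irr}.
\end{proof}

We distinguish two cases according to the values of the initial bags.

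\subsection{Case 1: $v(C_k)\le21$ for all $k$}\label{sec:case1}

\begin{lemma}\label{lem:case1}
For all $k\in[n]$ we have $u(\hat C_k)\le21$, and the inequality is strict for $k=s$.
\end{lemma}
\begin{proof}
Let $z$ be the value of the last good of $\hat C_k$.

First suppose $5+z\ge\lambda$. Then $u$ and $v$ agree on the bag. If no good was added, its value is at most $21$ by assumption. Otherwise, its value is below $16+z<20$ by Observation~\ref{obs:bags} and~\eqref{eq:irr}. For $k=s$, its value is below $16$.

Now suppose $\kappa:=\lambda/(5+z)>1$. Every good $g$ in the bag has $u(g)\le\kappa\,v(g)$. Moreover, $u(k)=v(k)$, because $v(k)\ge v(n)\ge\lambda$. Hence
\begin{align*}
u(\hat C_k)&\le v(k)+\kappa\,(16+z-v(k)) &&\text{(Observation~\ref{obs:bags})}\\
&\le\lambda+\kappa\,(16+z-\lambda) &&(\kappa>1,\ v(k)\ge\lambda)\\
&=2\lambda+\kappa\,(11-\lambda) &&(\kappa\,(5+z)=\lambda)\\
&\le\frac{\lambda\,(21-\lambda)}{5}\le\frac{8\cdot13}{5}<21. &&(\kappa\le\lambda/5,\ \lambda\le8)\qedhere
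\end{align*}
\end{proof}

\subsection{Case 2: $v(C_t)>21$ for some $t$}\label{sec:case2}
By~\eqref{eq:irr}, the first two goods of $C_t$ are worth less than $16$ together, and the third is worth less than $16/3$. It follows that
\begin{equation}\label{eq:t}
v(3n+1-t)>5\qquad\text{and}\qquad v(t)+v(n+t)>16-\tfrac13 .
\end{equation}
In particular, $v(n+1)>5$. Choose the constants
\[
(K,\rho,\tau):=\begin{cases}(4,\ 6,\ 1)&\text{if }v(n+1)<6,\\ (3,\ 10,\ \tfrac13)&\text{if }v(n+1)\ge6,\end{cases}
\]
which satisfy $(K-1)\rho+3\tau=21$ and $\rho\ge3\tau$. Call a good $g$ \emph{tiny} if $v(g)<\tau$, and define its \emph{weight} by
\[
w(g):=\begin{cases}K-2&\text{if }v(g)\ge6,\\ 1&\text{if }\tau\le v(g)<6,\\ v(g)/(\tau+v(g))&\text{if $g$ is tiny.}\end{cases}
\]
For both choices of constants, every good has weight at most $K-2$, and every good $g>n$ has weight at most $1$.

\begin{lemma}\label{lem:lower}
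Every bundle $P$ with $u(P)\ge21$ has $w(P)\ge K$.
\end{lemma}
\begin{proof}
We first show that $u(g)\le\rho\,w(g)$ if $g$ is not tiny. If $v(g)<6$, then $u(g)\le6\le\rho$, because $\lambda\le8$. If $v(g)\ge6$, then $u(g)=v(g)<16-v(n+1)$ by~\eqref{eq:irr}. This is less than $11\le2\rho$ when $K=4$, and at most $10=\rho$ when $K=3$.

Next, a tiny good $g$ of value $z$ satisfies
\[
u(g)\le\frac{8z}{5+z}=\frac{8(\tau+z)}{5+z}\,w(g)\le\frac{16\tau}{5+\tau}\,w(g)\le3\tau\,w(g),
\]
where we used $z<\tau$ and $\frac13\le\tau\le1$.

Let $j$ be the total weight of the goods of $P$ that are not tiny. It is an integer, so either $j\ge K$ and we are done, or $j\le K-1$. In the latter case, $\rho\ge3\tau$ gives
\[
21\le u(P)\le\rho j+3\tau\,(w(P)-j)\le\rho\,(K-1)+3\tau\,(w(P)-K+1)=21+3\tau\,(w(P)-K).
\]
Hence $w(P)\ge K$.
\end{proof}

\begin{lemma}\label{lem:upper}
For all $k\in[n]$ we have $w(\hat C_k)\le K$, and the inequality is strict for $k=s$.
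\end{lemma}
\begin{proof}
If $k>t$, each good of $C_k$ is worth more than $5$ by~\eqref{eq:t}. If in addition $v(k)\ge6$, then agent $i$ accepts $C_k$. So $k\ne s$, no good is added, and $w(\hat C_k)\le(K-2)+1+1=K$.

For every other $k$, we choose $D\subseteq C_k$ with $v(D)>16-\tau$ and $w(D)\le K-1$.
\begin{itemize}
\item If $k\le t$, take $D=\{k,n+k\}$ and use~\eqref{eq:t}.
\item If $k>t$ and $v(k)<6$, then $v(n+1)<6$, so $K=4$ and $\tau=1$. Take $D=C_k$, which has value above $15$ and weight $3$.
\end{itemize}
Let $E=\hat C_k\setminus D$. If $E$ is empty, we are done. Otherwise $E$ contains the last good of the bag, say of value $z$, and Observation~\ref{obs:bags} gives $v(E)-z<\tau$.

If $z\ge\tau$, then $E$ consists of this good alone, so $w(E)\le1$. Also $v(\hat C_k)>16$, so $k\ne s$. If $z<\tau$, then all goods of $E$ are tiny and worth at least $z$, so $w(E)\le v(E)/(\tau+z)<1$.
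\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fill}]
By Theorem~\ref{thm:reduce}, the goods $[m]$ split into $n$ bundles $P$ with $u(P)\ge21$. They also split into the $n$ bags $\hat C_k$. In Case~1, the first partition gives $u([m])\ge21n$, while Lemma~\ref{lem:case1} gives $u([m])<21n$. In Case~2, Lemma~\ref{lem:lower} gives $w([m])\ge Kn$, while Lemma~\ref{lem:upper} gives $w([m])<Kn$. So the algorithm does not fail, and its $n$ bags go to $n$ distinct agents who accept them.
\end{proof}

\section{$16/21$-MMS allocations}

\begin{theorem}\label{thm:main}
Every instance with additive valuations has a $\frac{16}{21}$-MMS allocation. In particular, it has an $\alpha$-MMS allocation for every $\alpha\le\frac34+\frac3{3836}$.
\end{theorem}
\begin{proof}
Scale the valuation of each agent with positive maximin share so that this share equals $21$. Give the empty bundle to the other agents and delete them; this lowers no remaining maximin share. Add goods of value zero until $m\ge4n$, and apply $\mathtt{order}$. Then run $\mathtt{reduce}$, followed by $\mathtt{bagFill}$.

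An agent removed by a reduction receives value at least $16$. By Theorem~\ref{thm:fill}, so does every other agent. Lemma~\ref{lem:order} transfers the allocation back to the unordered instance, and we discard the added goods. Finally, $\frac{16}{21}=\frac34+\frac1{84}>\frac34+\frac3{3836}$.
\end{proof}

Only the scaling step is computationally hard, and the proof needs no more than $\MMS_i\ge21$ after scaling. For any fixed $\eta>0$, Woeginger's approximation scheme~\cite{Woe97} computes in polynomial time a number $t_i$ with $(1-\eta)\MMS_i\le t_i\le\MMS_i$. Scaling $t_i$ to $21$ therefore yields a $(1-\eta)\frac{16}{21}$-MMS allocation in polynomial time. With $\eta=1/100$, this factor still exceeds $\frac34+\frac3{3836}$.

\end{document}
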